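# The sharp Sobolev stability range and the optimal decay rate for the Stokes–transport system in a channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Stokes–transport system in a periodic channel with no-slip walls, near a smooth stratification with strictly negative vertical derivative. For perturbations in $H^s\cap H^2_0$, $s\ge2$, we prove that the stratification is stable in $H^s$ if and only if $5/2<s<9/2$. For $s>5/2$, the density converges to its decreasing rearrangement. The rate in $L^2$ is $t^{-s/4}$ if $s<9/2$ and $t^{-9/8}$ if $s>9/2$, and both rates are optimal. For $2<s\le5/2$, a generic small perturbation has an unbounded $H^s$ orbit.

## 1. Introduction

Let $\Omega=\mathbb T\times(0,1)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. In terms of the stream function, the Stokes–transport system with no-slip walls is
$$
\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=(-\partial_z\psi,\partial_x\psi),\qquad \Delta^2\psi=\partial_x\rho,\qquad \psi=\partial_z\psi=0\ \text{ on }\partial\Omega. \tag{1}
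$$
Fix a steady state $\bar\rho\in C^\infty([0,1])$ with $N:=-\bar\rho'>0$ on $[0,1]$. We write
$$
\theta=\rho-\bar\rho,\qquad a_s=\|\theta_0\|_{H^s},\qquad V^s=H^s(\Omega)\cap H^2_0(\Omega),\qquad \|\cdot\|=\|\cdot\|_{L^2(\Omega)}.
$$
Let $\rho^*$ be the nonincreasing function of $z$ that is equimeasurable with $\rho_0$. We call $\bar\rho$ **stable in $H^s$** if $\sup_{t\ge0}\|\theta(t)\|_{H^s}\to0$ as $\theta_0\to0$ in $V^s$.

### Previous results

* Dalibard, Guillod and Leblond [DGL, Theorem 1.1] treated $\bar\rho=1-z$ and data small in $V^6$. They proved a uniform $H^4$ bound and $\|\rho-\rho^*\|\lesssim(1+t)^{-1}$.
* Park [P, Theorem 1.6] proved the same conclusions for data small in $V^4$, near any $H^4$ profile with strictly negative derivative. To my knowledge, this is the best previous stability theorem.
* Leblond [L2, Theorem 3.7.2], adapting Kiselev–Yao [KY], proved instability under perturbations that are small in $H^s$, $s<2$.
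* For data small in $H^{14}$ that satisfy an additional boundary condition, the boundary layer expansion [DGL, Theorem 1.3] gives the upper bound $t^{-9/8}$.

Two questions are left open in [DGL]. The first is the location of the regularity threshold, which these results place in $[2,4]$. The second is whether $t^{-9/8}$ is the optimal rate under the hypotheses of their Theorem 1.1. They conjecture that it is, but note that they cannot exclude that their boundary layer always vanishes. We answer both questions.

### New results

**Theorem 1.** *Let $s\ge2$. Then $\bar\rho$ is stable in $H^s$ if and only if $5/2<s<9/2$.*

By contrast, for the incompressible porous media equation stability holds for every $s>2$ [BJPW]. Theorem 1 follows from the next three theorems. Throughout, $\sigma\in(5/2,3)$ is fixed and arbitrary.

**Theorem 2 (stability and decay).** *There is $\varepsilon_0=\varepsilon_0(\sigma,\bar\rho)>0$ with the following property. Let $s\ge\sigma$, $s\ne9/2$, and $s_*=\min(s,9/2)$. If $\theta_0\in V^s$ and $a_\sigma<\varepsilon_0$, then*
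$$
\|\rho(t)-\rho^*\|_{H^r}\le Ca_s(1+t)^{-(s_*-r)/4}\qquad(0\le r<s_*).
$$
*If $s<9/2$, then also $\sup_t\|\theta(t)\|_{H^s}\le Ca_s$. The constant $C$ depends only on $\sigma,s,r,\bar\rho$ and, when $s>4$, on an upper bound for $a_4$.*

In particular, the rate $t^{-9/8}$ holds under the hypotheses of [DGL, Theorem 1.1]. Smallness is needed only in $H^\sigma$.

**Theorem 3 (optimality of $9/8$ and $9/2$).** *There is $C_*=C_*(\sigma,\bar\rho)$ with the following property. Let $s>9/2$, $\theta_0\in V^s$, $a_\sigma<\varepsilon_0$, $a_4\le1$, and*
$$
\Big|\int_{\mathbb T}\Delta^2\theta_0(x,0)e^{-ix}\,dx\Big|>C_*a_4. \tag{2}
$$
*Then, for some $c>0$ and all large $t$,*
$$
\|\rho(t)-\rho^*\|\ge ct^{-9/8},\qquad \|\theta(t)\|_{H^s}\ge ct^{(s-9/2)/4}.
$$
*Condition (2) defines a nonempty open cone in $V^s$. Moreover, $\bar\rho$ is not stable in $H^{9/2}$.*

For $1<s\le5/2$, let $Z^s$ be the closure of $C_c^\infty(\Omega)$ in $H^s\cap C^1(\overline\Omega)$. Then $Z^2\subset V^2$, and $Z^s=V^s$ for $2<s\le5/2$ [LM, Ch. 1, Theorem 11.5].

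**Theorem 4 (generic growth).** *Let $1<s\le5/2$, and let $\mathcal O\subset Z^s$ be the open neighbourhood of $0$ defined by $\partial_z(\bar\rho+\theta_0)<0$ on $\overline\Omega$. For all $\theta_0$ in a dense $G_\delta$ subset of $\mathcal O$,*
$$
\limsup_{t\to\infty}\|\theta(t)\|_{H^s}=\infty .
$$

We make no claim about convergence in weaker norms when $s\le5/2$, or about perturbations with nonzero boundary traces.

### Method and credits

Stability rests on one energy inequality, with weight $1/|\partial_z\rho|$. We apply it to $\partial_x\theta$, to $\Delta^2\theta$, and to differences of solutions. The linearized weight appears in a remark of [DGL], and the nonlinear weight is used for the primitive equations in [LW]. The time-dependent splitting in Lemma 5 follows [DGL], and the level set comparison in Lemma 9 is as in [P]. We reach fractional exponents by nonlinear interpolation, in the spirit of [BS] and [ABITZ].

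The obstruction at $5/2$ is kinematic. An area-preserving map that flattens the level sets of $\rho_0$ must have a gradient as large as certain horizontal averages of second derivatives of $\rho_0$. The $H^{5/2}$ norm does not control these averages. We turn this deformation into norm growth by adding a high-frequency wave, an idea of Bourgain–Li [BL]. We conclude with a Baire argument, as in [H] and [AS].

## 2. Preliminaries

**Solutions.** For bounded data, (1) has a unique global solution $\rho(t)=\rho_0\circ\Phi_t^{-1}$. Here $\Phi_t$ is the area-preserving flow of $u$, and $\|\nabla u\|_{L^\infty}\lesssim\|\rho_0\|_{L^\infty}$. For integers $m\ge3$, the $H^m$ norm on $[0,T]$ is bounded in terms of $T$ and $\|\rho_0\|_{H^m}$. See [L1] and [DGL, Appendix A].

In particular, Lipschitz data remain Lipschitz. Subtracting the equations for two such solutions gives
$$
\|\tilde\rho(t)-\rho(t)\|\le\|\tilde\rho_0-\rho_0\|\exp\Big(C\int_0^t\|\nabla\rho\|_{L^\infty}\Big). \tag{3}
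$$
The perturbation satisfies
$$
D_t\theta=Nu_2,\qquad D_t:=\partial_t+u\cdot\nabla .
$$
On the walls $u=0$ and $\nabla u_2=0$, so $\partial_t\theta=0$ and $\partial_t\partial_z\theta=-\partial_zu_1\,\partial_x\theta$ there. Hence the condition $\theta\in H^2_0$ is propagated.

Smooth functions are dense in $V^s$, and $\rho^*$ depends continuously on $\rho_0$ in the uniform norm. By (3) and lower semicontinuity, it suffices to prove Theorem 2 for smooth data.

**The clamped bilaplacian.** Let $A=\Delta^2$ with domain $V^4$. This operator is positive and self-adjoint and has compact resolvent. Its inverse and spectral projections commute with $\partial_x$. We have $\|A^{-1}f\|_{H^{r+4}}\simeq\|f\|_{H^r}$ for $r\ge0$, and $\|A^{1/2}f\|=\|\Delta f\|\simeq\|f\|_{H^2}$ on $H_0^2$. Interpolation theory [G, LM] gives, with equivalent norms,
$$
D(A^{r/4})=[L^2,H^2_0]_{r/2}=H^r\quad(0\le r<\tfrac12),\qquad D(A^{s/4})=V^s\quad(2\le s<\tfrac92).
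$$
Also $\|f\|_{H^r}\lesssim\|A^{r/4}f\|$ for every $r\ge0$. Put
$$
P_\lambda=\mathbf 1_{[0,\lambda^4]}(A),\qquad Q_\lambda=I-P_\lambda,\qquad |f|_s=\sup_{\lambda>0}\lambda^s\|Q_\lambda f\|.
$$
Thus $|f|_s\lesssim\|f\|_{H^s}$ on $V^s$ for $2\le s<9/2$. Summing over dyadic spectral intervals gives, for $0\le r<s$ and $\lambda>0$,
$$
\|A^{r/4}Q_\lambda f\|\lesssim\lambda^{r-s}|f|_s,\qquad \|f\|_{H^r}\lesssim\lambda^r\|f\|+\lambda^{r-s}|f|_s,\qquad \|f\|_{H^r}\lesssim|f|_s. \tag{4}
$$

**Sobolev inequalities.** We use two standard estimates:
$$
\Big\|\sum_jv_j\Big\|_{H^s}^2\lesssim\sum_j\big(2^{2js}\|v_j\|^2+2^{2j(s-m)}\|v_j\|_{H^m}^2\big)\qquad(0<s<m), \tag{5}
$$
$$
\|fg\|_{H^r}\lesssim\|f\|_{H^\alpha}\|g\|_{H^\beta}\qquad(\alpha,\beta\ge r\ge0,\ \ \alpha+\beta>r+1). \tag{6}
$$

**Decay in time.** For $f\ge0$ on $[0,T]$, set
$$
[f]_\beta=\sup_{0\le\tau\le T}(1+\tau)^\beta\|f\|_{L^2(\tau,T)}.
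$$
Hölder's inequality gives $[f^\alpha g^{1-\alpha}]_{\alpha\beta}\le[f]_\beta^\alpha[g]_0^{1-\alpha}$. If $1\le p\le2$ and $\kappa:=\beta-\nu-(\frac1p-\frac12)>0$, a dyadic decomposition in time gives
$$
\|(1+t)^\nu f\|_{L^p(\tau,T)}\lesssim(1+\tau)^{-\kappa}[f]_\beta. \tag{7}
$$
In Sections 3–6, implicit constants do not depend on $T$.

## 3. Three a priori estimates

Let $\theta$ be a smooth solution on $[0,T]$ with $\theta_0\in H_0^2$. Define
$$
\|f\|_{X^s}=\sup_{t\le T}\|f\|_{H^s}+\|A^{-1}\partial_xf\|_{L^2(0,T;H^{s+2})},\qquad M_s=\|\theta\|_{X^s}.
$$
Note that $A^{-1}\partial_x\theta=\psi$. In this section we assume
$$
M_\sigma\le\eta, \tag{8}
$$
where $\eta=\eta(\sigma,\bar\rho)>0$ is sufficiently small. Then $b:=-\partial_z\rho\simeq1$ and $|\nabla\rho|\lesssim1$. Moreover $D_tb=\partial_zu\cdot\nabla\rho$.

Suppose that a smooth function $f$ satisfies
$$
D_tf=b\,\partial_x^2A^{-1}f+F. \tag{9}
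$$
Set $\phi=A^{-1}\partial_xf$, so that $\int f\partial_x\phi=-\|\Delta\phi\|^2$. Multiplying (9) by $2f/b$ gives
$$
\frac d{dt}\int\frac{f^2}b+2\|\Delta\phi\|^2\le C\|\nabla u\|_{L^\infty}\int\frac{f^2}b+2\int\frac{Ff}b. \tag{10}
$$

**Lemma 5.** *Under (8),*
$$
\int_0^T\big(\|\nabla u\|_{L^\infty}+\|u_2\|_{H^{9/4}}\big)dt\lesssim M_\sigma,\qquad \|\partial_x\theta(t)\|\lesssim\|\partial_x\theta_0\|. \tag{11}
$$
*If $2<s\le9/2$ and $K=\sup_{t\le T}|\theta(t)|_s$, then*
$$
(1+t)^{s/4}\|\partial_x\theta(t)\|+\big[\|u_2\|_{H^2}\big]_{s/4}\lesssim K. \tag{12}
$$

*Proof.* We first assume in addition that $\int_0^T\|\nabla u\|_{L^\infty}\le1$.

The function $f=\partial_x\theta$ satisfies (9) with $F=-f\partial_xu_1$ and $\phi=u_2$. For a suitable $C$, put
$$
E=e^{-C\int_0^t\|\nabla u\|_{L^\infty}}\int\frac{(\partial_x\theta)^2}b,\qquad D=\|\Delta u_2\|=\|A^{-1/2}\partial_x^2\theta\|.
$$
Then $E\simeq\|\partial_x\theta\|^2$, and (10) gives $E'+cD^2\le0$. This proves the second bound in (11).

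By the Poincaré inequality in $x$ and by (4),
$$
\|\partial_xP_\lambda\theta\|\le\|P_\lambda\partial_x^2\theta\|\le\lambda^2D,\qquad
\|\partial_xQ_\lambda\theta\|^2=-\langle\partial_x^2\theta,Q_\lambda\theta\rangle\lesssim D\lambda^{2-s}K.
$$
Hence $E\lesssim\lambda^4D^2+\lambda^{-2s}K^2$. Taking $\lambda^4$ to be a small multiple of $1+t$, we obtain
$$
E'+\frac3{1+t}E\lesssim K^2(1+t)^{-1-s/2}.
$$
Since $s/2<3$ and $E(0)\lesssim K^2$, it follows that $E\lesssim K^2(1+t)^{-s/2}$. Also $\int_t^TD^2\lesssim E(t)$. This proves (12).

Next we claim that
$$
\|\nabla u\|_{L^\infty}+\|u_2\|_{H^{9/4}}\lesssim\|u_2\|_{H^2}^{4/5}\|\psi\|_{H^{\sigma+2}}^{1/5}. \tag{13}
$$
For the second term, interpolate between $H^2$ and $H^{13/4}$. For the first, extend $\psi$ to $\mathbb T\times\mathbb R$ by a Sobolev extension operator acting only in $z$. The extension has zero horizontal mean. With $\xi=(k,\zeta)$, Cauchy–Schwarz gives
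$$
\sum_{k\ne0}\int|\xi|^2|\hat\psi|\,d\zeta\le\big\||k|^{4/5}|\xi|^{2+\sigma/5}\hat\psi\big\|_{\ell^2L^2}\Big(\sum_{k\ne0}|k|^{-8/5}\int(1+\zeta^2)^{-\sigma/5}d\zeta\Big)^{1/2}.
$$
The last factor is finite because $\sigma>5/2$. The weight in the first factor equals $(|k||\xi|^2)^{4/5}(|\xi|^{\sigma+2})^{1/5}$, so Hölder's inequality proves (13).

By (12) with $s=\sigma$, the right side of (13) has $[\,\cdot\,]_{\sigma/5}\lesssim M_\sigma$. Since $\sigma/5>1/2$, (7) gives the first bound in (11).

For small $\eta$, this improves the additional assumption to $\int_0^T\|\nabla u\|_{L^\infty}\le1/2$. Continuity in $T$ therefore removes that assumption. ∎

Since $\psi$ has zero horizontal mean, $\|u\|_{H^1}\lesssim\|u_2\|_{H^2}$. Interpolating (12) for $s=4$ with $\|u\|_{L^2_tH^5}\lesssim M_4$ yields
$$
\big[\|u\|_{H^\mu}\big]_{(5-\mu)/4}+\big[\|u_2\|_{H^\mu}\big]_{(5-\mu)/3}\lesssim M_4\qquad(2\le\mu\le5). \tag{14}
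$$

**Lemma 6.** *Under (8), $M_4\lesssim a_4$.*

*Proof.* Let $g=\Delta^2\theta=A\theta$, and apply $\Delta^2$ to the equation for $\theta$. The terms with four derivatives on $u_2$ add up to $b\Delta^2u_2=b\partial_x^2\theta$. Thus
$$
D_tg=b\,\partial_x^2A^{-1}g+R. \tag{15}
$$
Writing $\partial^j$ for any derivative of order $j$, the remainder $R$ is a linear combination of terms of three types:

* (I) $\ \partial^ju_1\,\partial^{4-j}\partial_x\theta$, with $1\le j\le4$;
* (II) $\ \partial^ju_2\,\partial^{5-j}\theta$, with $1\le j\le3$;
* (III) $\ \partial^ju_2\,\partial^{4-j}N$, with $0\le j\le3$.

In (10) we now have $\phi=\partial_x\theta$, and $\|\Delta\phi\|\simeq\|\psi\|_{H^6}$. By (11) and Gronwall's lemma,
$$
M_4\lesssim a_4+\int_0^T\|R\|\,dt.
$$

*Type (I).* The Gagliardo–Nirenberg product inequality bounds these terms in $L^2$ by a constant times
$$
\|\nabla u\|_{L^\infty}\|\theta\|_{H^4}+\|u\|_{H^4}\|\partial_x\theta\|_{L^\infty}.
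$$
The first summand has time integral $\lesssim\eta M_4$. For the second, choose $\alpha\in(1/2,\sigma-2)$. Then
$$
\|\partial_x\theta\|_{L^\infty}\lesssim\|\partial_x\theta\|_{H^{\sigma-1-\alpha}}\lesssim\|\psi\|_{H^{\sigma+2}}^\alpha\|\theta\|_{H^\sigma}^{1-\alpha},
$$
which has $L^{2/\alpha}_t$ norm $\lesssim\eta$. The conjugate exponent $p$ satisfies $\frac1p-\frac12=\frac{1-\alpha}2<\frac14$. By (14) and (7), $\|u\|_{L^p_tH^4}\lesssim M_4$. So type (I) contributes $O(\eta M_4)$.

*Type (II).* For $j=1,2$, (6) gives the bound $\|u_2\|_{H^{9/4}}\|\theta\|_{H^4}$. For $j=3$, the Sobolev and Hölder inequalities give $H^{3-\sigma}\cdot H^{\sigma-2}\subset L^2$, and hence the bound $\|u_2\|_{H^{6-\sigma}}\|\theta\|_{H^\sigma}$. Since $(\sigma-1)/3>1/2$, (14) and (7) give $\|u_2\|_{L^1_tH^{6-\sigma}}\lesssim M_4$. Together with (11), this shows that type (II) contributes $O(\eta M_4)$.

*Type (III).* These terms are bounded by $C\|u_2\|_{H^3}$. For $t\le\tau$, use $\|u_2\|_{H^3}\lesssim\|\partial_x\theta\|\lesssim a_4$. For $t\ge\tau$, use (14) and (7). The contribution is $O(\tau a_4+(1+\tau)^{-1/6}M_4)$.

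Altogether,
$$
M_4\le C(1+\tau)a_4+C\big(\eta+(1+\tau)^{-1/6}\big)M_4 .
$$
Choose $\tau$ large and $\eta$ small. ∎

**Lemma 7.** *Let $\theta_0,\tilde\theta_0\in H_0^2$ be smooth. Suppose that (8) holds for every initial datum on the segment joining them. Then $\|\tilde\theta-\theta\|_{X^0}\lesssim\|\tilde\theta_0-\theta_0\|$.*

*Proof.* Let $f=\tilde\theta-\theta$ and $v=\tilde u-u$. The solutions issued from the segment are uniformly bounded in $H^3$ on $[0,T]$. By (3) and interpolation, $\int_0^T\|\nabla f\|_{L^\infty}\le1$ whenever the two data are close enough. After subdividing the segment and using the triangle inequality, we may assume this bound.

The function $f$ satisfies (9) with $F=-v_1\partial_x\theta-v\cdot\nabla f$. We have $\|v\|_{L^4}\lesssim\|\Delta\phi\|\lesssim\|f\|$ and $\|\partial_x\theta\|_{L^4}\lesssim\|\psi\|_{H^{\sigma+2}}$. Therefore
$$
2\Big|\int\frac{Ff}b\Big|\le\|\Delta\phi\|^2+C\big(\|\psi\|_{H^{\sigma+2}}^2+\|\nabla f\|_{L^\infty}\big)\|f\|^2 .
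$$
The claim follows from (8), (10), (11) and Gronwall's lemma. ∎

## 4. Proof of Theorem 2 for $s\le4$

**Proposition 8.** *There is $\varepsilon_0>0$ such that every smooth $\theta_0\in H_0^2$ with $a_\sigma<\varepsilon_0$ satisfies (8) for all $T$. Moreover, $M_s\lesssim a_s$ for $\sigma\le s\le4$.*

*Proof.* Fix an integer $J$ and let
$$
\mathcal B=\{f\in\operatorname{Ran}P_{2^J}:\ \|A^{\sigma/4}f\|\le\varepsilon_1\}.
$$
This is a compact convex subset of a finite-dimensional space of smooth functions. It is invariant under every $P_\lambda$. Suppose that (8) holds on $[0,T]$ for all data in $\mathcal B$.

Given $\theta_0\in\mathcal B$, let $\theta^j$ be the solution with datum $P_{2^j}\theta_0$, for $0\le j\le J$. Put $\theta^{-1}=0$, $v_j=\theta^j-\theta^{j-1}$ and $c_j=\|v_j(0)\|$. Then $\theta=\sum_jv_j$. Lemmas 7 and 6 give
$$
\|v_j\|_{X^0}\lesssim c_j,\qquad\|v_j\|_{X^4}\lesssim\sum_{i\le j}2^{4i}c_i .
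$$
Hence, for $\sigma\le s<4$,
$$
2^{js}\|v_j\|_{X^0}+2^{j(s-4)}\|v_j\|_{X^4}\lesssim\sum_{i\le j}2^{-(4-s)(j-i)}2^{is}c_i .
$$
By Young's inequality, the right side has $\ell^2_j$ norm $\lesssim\|A^{s/4}\theta_0\|$. At each time, apply (5) with $m=4$ to the $v_j$, and to the derivatives of order at most two of $A^{-1}\partial_xv_j$. This gives
$$
M_s\lesssim\|A^{s/4}\theta_0\|, \tag{16}
$$
uniformly in $J$ and $T$.

For small $\varepsilon_1$, independent of $J$, (16) improves (8) to $M_\sigma\le\eta/2$ on all of $\mathcal B$. The quantity $\sup_{\mathcal B}M_\sigma$ is $O(\varepsilon_1)$ at $T=0$. It is continuous in $T$, because all Sobolev norms of these solutions are uniformly bounded on bounded time intervals. Thus (8) and (16) hold for all $T$.

For general $\theta_0$, apply this to $P_{2^J}\theta_0$ and let $J\to\infty$, using (3) and lower semicontinuity. The case $s=4$ is then Lemma 6. ∎

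**Lemma 9.** *For the solutions of Proposition 8, suppose that $2<s\le9/2$ and $\sup_{t\ge0}|\theta(t)|_s\le K$. Then $\rho(t)-\rho^*\in H^2_0$, and*
$$
\|\rho(t)-\rho^*\|_{H^r}\lesssim K(1+t)^{-(s-r)/4}\qquad(0\le r<s).
$$

*Proof.* Since $b\simeq1$ and $\rho$ is constant on each wall, each level set $\{\rho(t)=y\}$ is a graph $z=h(x,y)$. Its mean height is $\langle h\rangle(y)=|\{\rho(t)>y\}|/2\pi$, which does not depend on time. The inverse function of $\langle h\rangle$ is $\rho^*$, and it has Lipschitz constant $O(1)$.

Therefore $|y-\rho^*(h)|\lesssim|h-\langle h\rangle|$. By the Poincaré inequality in $x$,
$$
\|\rho-\rho^*\|^2\lesssim\iint|h-\langle h\rangle|^2\,dx\,dy\le\iint|\partial_xh|^2\,dx\,dy=\int_\Omega\frac{(\partial_x\theta)^2}b .
$$
Now (12) gives the case $r=0$. Letting $t\to\infty$ shows that $|\rho^*-\bar\rho|_s\le K$. Thus $|\rho(t)-\rho^*|_s\le2K$, and in particular $\rho(t)-\rho^*\in D(A^{1/2})=H_0^2$. Apply (4) with $\lambda=(1+t)^{1/4}$ to conclude. ∎

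Proposition 8 and Lemma 9 prove Theorem 2 for $s\le4$.

## 5. Proof of Theorem 2 for $s>4$

Let $\theta$ be as in Proposition 8. Constants may now depend on an upper bound for $a_4$. Then $b$ and $1/b$ are uniformly bounded in $H^3$. By (14) and (7),
$$
\int_0^\infty\Big((1+t)^{1/8}\|u\|_{H^{9/4}}+\|u\|_{H^{11/4}}+\|\psi\|_{H^6}^2\Big)dt\lesssim a_4. \tag{17}
$$

We need two facts about the norm $|\cdot|_{1/2}$. The first is
$$
|f|_{1/2}\simeq\sup_{\delta>0}\ \delta^{-1/2}\inf_{w\in H^2_0}\big(\|f-w\|+\delta^2\|\Delta w\|\big). \tag{18}
$$
One inequality follows from $\|Q_{1/\delta}w\|\le\delta^2\|\Delta w\|$. The other follows by choosing $w=P_{1/\delta}f$. Hence any operator that is bounded on $L^2$ and on $H^2_0$ is bounded for $|\cdot|_{1/2}$. This applies to multiplication by $b$ and by $1/b$.

The second fact requires no boundary condition:
$$
|f|_{1/2}\lesssim\|f\|_{H^{1/2}}+\sup_z\|f(\cdot,z)\|_{L^2(\mathbb T)}\lesssim\|f\|_{H^r}\qquad(r>\tfrac12). \tag{19}
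$$
The last inequality is the trace theorem. For the first, take $w=0$ in (18) if $\delta\ge1/8$. Otherwise let $d=\min(z,1-z)$ and $w=\chi_\delta f_\delta$. Here $f_\delta$ is the mollification of $f$ at scale $\delta$, and $\chi_\delta$ is a standard cutoff that vanishes for $d\le\delta$ and equals $1$ for $d\ge2\delta$. The usual mollifier estimates give
$$
\|f-w\|+\delta^2\|\Delta w\|\lesssim\delta^{1/2}\|f\|_{H^{1/2}}+\|f\|_{L^2(\{d<3\delta\})},
$$
which proves (19).

**Lemma 10.** *Let $U(t,\tau)$, $0\le\tau\le t$, be the solution operator of the linear equation*
$$
D_tf=\partial_x^2A^{-1}(bf).
$$
*It is uniformly bounded on $H^r$ for $0\le r<1/2$, and for the norm $|\cdot|_{1/2}$. For $1/2<r\le3/5$, its norm on $H^r$ is $O((1+t)^{1/8})$.*

*Proof.* The equation is a bounded perturbation of transport by a smooth vector field vanishing on the walls. Its right side belongs to $H_0^2$. So $U$ is well defined and preserves both smoothness and $H_0^2$.

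The function $bf$ satisfies (9) with $F=fD_tb$. With $\phi=A^{-1}\partial_x(bf)$, (10) and (11) give
$$
\|f(t)\|^2+\int_\tau^t\|\phi\|_{H^2}^2\lesssim\|f(\tau)\|^2 .
$$
Since $\frac d{dt}\|\nabla f\|\lesssim\|\nabla u\|_{L^\infty}\|\nabla f\|+\|\phi\|_{H^2}$, the norm of $U$ on $H^1$ is $O((1+t)^{1/2})$.

If $f\in H_0^2$, integration by parts gives
$$
\int\Delta f\;\Delta\partial_x^2A^{-1}(bf)=\int f\,\partial_x^2(bf)=-\int b(\partial_xf)^2-\int f\,\partial_xb\,\partial_xf\le C\|\partial_xb\|^2\|f\|_{L^\infty}^2 .
$$
We have $\|\partial_xb\|\lesssim\|\psi\|_{H^6}$. By (6), $\|[\Delta,u\cdot\nabla]f\|\lesssim\|u\|_{H^{9/4}}\|f\|_{H^2}$. Hence
$$
\frac d{dt}\|\Delta f\|^2\lesssim\big(\|u\|_{H^{9/4}}+\|\psi\|_{H^6}^2\big)\|\Delta f\|^2 .
$$
By (17), $U$ is uniformly bounded on $H_0^2$.

Interpolation between $L^2$ and $H_0^2$ proves the uniform bounds. Interpolation between $H^{7/15}$ and $H^1$ proves the last assertion. ∎

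**Proposition 11.** *If $0<r<1/2$, then $\sup_t\|\theta\|_{H^{4+r}}\lesssim a_{4+r}$. If $1/2<r\le3/5$, then*
$$
\int_0^\infty\|R\|_{H^r}\,dt\lesssim a_{4+r},\qquad \sup_t|\theta|_{9/2}\lesssim K_0:=|\Delta^2\theta_0|_{1/2}+a_4a_{4+r}+a_{13/3}. \tag{20}
$$

*Proof.* By (15), the function $G=g/b$ satisfies
$$
D_tG=\partial_x^2A^{-1}(bG)+\tilde R,\qquad\tilde R=(R-G\,\partial_zu\cdot\nabla\rho)/b .
$$
Also $\|G\|_{H^r}\simeq\|\theta\|_{H^{4+r}}$. For $0<r\le3/5$, (6) gives the following bounds in $H^r$.

| Terms | Product used | Bound, up to a constant |
|---|---|---|
| (I), (II) with $j=1$, and $G\,\partial_zu\cdot\nabla\rho$ | $H^{5/4}\cdot H^r$ | $\Vert u\Vert_{H^{9/4}}\Vert G\Vert_{H^r}$ |
| (I), (II) with $j=2$ | $H^{3/4}\cdot H^1$ | $\Vert u\Vert_{H^{11/4}}$ |
| (I) with $j=3,4$ | $H^2\cdot H^1$ | $\Vert\psi\Vert_{H^6}^2$ |
| (II) with $j=3$, and (III) | $H^r\cdot H^2$ | $\Vert u_2\Vert_{H^{3+r}}$ |

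Thus
$$
\|R\|_{H^r}+\|\tilde R\|_{H^r}\lesssim\|u\|_{H^{9/4}}\|G\|_{H^r}+q,\qquad q:=\|u\|_{H^{11/4}}+\|\psi\|_{H^6}^2+\|u_2\|_{H^{3+r}}. \tag{21}
$$

Let $r<1/2$. Then (14), (7) and (17) give $\int_0^\infty q\lesssim a_4$. Duhamel's formula, Lemma 10 and Gronwall's lemma prove the first assertion.

Now let $1/2<r\le3/5$. The first assertion with exponent $1/3$, together with (12), gives $[\|u_2\|_{H^2}]_{13/12}\lesssim a_{13/3}$. Interpolate this with the $L^2_tH^5$ bound. Since
$$
\frac{13}{12}\cdot\frac{2-r}3\ge\frac{91}{180}>\frac12,
$$
we obtain $\int_0^\infty q\lesssim a_{13/3}$. By Duhamel's formula and Lemma 10, the function $Y(t)=(1+t)^{-1/8}\|G(t)\|_{H^r}$ satisfies
$$
Y(t)\lesssim a_{4+r}+\int_0^t(1+\tau)^{1/8}\|u\|_{H^{9/4}}Y(\tau)\,d\tau .
$$
By (17), $Y\lesssim a_{4+r}$. Substituting into (21) yields
$$
\int_0^\infty\big(\|R\|_{H^r}+\|\tilde R\|_{H^r}\big)dt\lesssim a_4a_{4+r}+a_{13/3}.
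$$
Finally, apply Duhamel's formula in the norm $|\cdot|_{1/2}$ and use (19). This gives $|\theta|_{9/2}\le|g|_{1/2}\lesssim|G|_{1/2}\lesssim K_0$. ∎

For $4<s<9/2$, take $r=s-4$. For $s>9/2$, take $r=\min(s-4,3/5)$; then $K_0\lesssim a_s$ by (19). In both cases Lemma 9 completes the proof of Theorem 2. ∎

**Remark (the exponent $s/4$ is optimal).** Let $f=\chi(z)\cos(\lambda z)\cos x$, with $0\ne\chi\in C_c^\infty(0,1)$ and $\lambda$ large. Take $\theta_0=\varepsilon f$. At each fixed time, $\theta/\varepsilon\to e^{-t\Lambda}f$ in $L^2$ as $\varepsilon\to0$, where $\Lambda=-N\partial_x^2A^{-1}$.

The operator $\Lambda$ is nonnegative and self-adjoint on $L^2(N^{-1}dx\,dz)$. In that space, $\langle\Lambda f,f\rangle=\|A^{-1/2}\partial_xf\|^2\lesssim\lambda^{-4}\|f\|^2$. Since $e^{-t\Lambda}\ge I-t\Lambda$, at time $t=c\lambda^4$ we have
$$
\|e^{-t\Lambda}f\|\gtrsim\|f\|\gtrsim t^{-s/4}\|f\|_{H^s}.
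$$
The function $e^{-t\Lambda}f$ is orthogonal to all functions of $z$. So the exponent $s/4$ in the uniform $L^2$ estimate of Theorem 2 cannot be increased.

## 6. Proof of Theorem 3

Assume $a_4\le1$, and fix $r\in(1/2,3/5]$ with $4+r\le s$. Choose $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. For $0<\delta\le1$, put
$$
\varphi_\delta=\delta^{-1}\chi(z/\delta)e^{-ix},\qquad J_\delta(t)=\int_\Omega g\varphi_\delta,\qquad J_0(t)=\int_{\mathbb T}g(t,x,0)e^{-ix}dx .
$$
In Steps 1 and 2 the data are smooth.

**Step 1: the trace changes little.** On the wall, (15) reads $\partial_tg=R$. The terms (I) with $j=3,4$ and (II) with $j=1$ vanish there.

Integrate each remaining term against $e^{-ix}$. Integrate by parts once in $x$ in the terms (I) with $j=1$, and in the terms (II) and (III) with $j=3$, using $u_2=\partial_x\psi$. After this, neither $\psi$ nor $\theta$ carries more than three derivatives. The trace theorem gives
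$$
|J_0'|\lesssim\|\psi\|_{H^{15/4}}(1+\|\theta\|_{H^4})\lesssim\|u\|_{H^{11/4}}.
$$
By (17), $|J_0(t)-J_0(0)|\le C_*a_4$. This defines $C_*$.

**Step 2: the trace persists in a layer of width $t^{-1/4}$.** Since $H^r(0,1)\subset C^{r-1/2}$,
$$
\Big|\int_\Omega f\varphi_\delta-\int_{\mathbb T}f(x,0)e^{-ix}dx\Big|\lesssim\delta^{r-1/2}\|f\|_{H^r}.
$$
Hence $|J_\delta(0)-J_0(0)|\lesssim\delta^{r-1/2}a_{4+r}$, and (15) gives
$$
|(J_\delta-J_0)'|\le\Big|\int g\,u\cdot\nabla\varphi_\delta\Big|+\Big|\int(\rho-\rho^*)\,\partial_x^2(b\varphi_\delta)\Big|+C\delta^{r-1/2}\|R\|_{H^r}.
$$
The embedding $H^{11/4}\subset C^{1,3/4}$ and the boundary conditions give $|u_1|\lesssim z\|u\|_{H^{11/4}}$ and $|u_2|\lesssim z^{7/4}\|u\|_{H^{11/4}}$. So the first term is $O(\delta^{1/4}\|g\|\|u\|_{H^{11/4}})$.

For the second term, $\sup_z\|b(\cdot,z)\|_{H^2(\mathbb T)}\lesssim1$ implies $\|\partial_x^2(b\varphi_\delta)\|\lesssim\delta^{-1/2}$. Since $\rho-\rho^*\in H^2_0$, Lemma 9 and (20) give
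$$
\|\rho-\rho^*\|_{L^2(\{z<\delta\})}\lesssim\delta^2\|\rho-\rho^*\|_{H^2}\lesssim K_0\delta^2(1+t)^{-5/8}.
$$
Integrating in time and using (17), (20) and Step 1, we find
$$
|J_\delta(t)-J_0(0)|\le C_*a_4+C\delta^{r-1/2}a_{4+r}+CK_0\,\delta^{3/2}(1+t)^{3/8}. \tag{22}
$$
By approximation, (22) holds for all the data in Theorem 3. Since $\varphi_\delta$ is compactly supported and has zero horizontal mean, we also have
$$
|J_\delta(t)|=\Big|\int(\rho-\rho^*)\Delta^2\varphi_\delta\Big|\lesssim\delta^{-9/2}\|\rho-\rho^*\|\lesssim K_0\,\delta^{-9/2}(1+t)^{-9/8}. \tag{23}
$$

**Step 3: lower bounds.** Let $\gamma=|J_0(0)|-C_*a_4$, which is positive by (2). Take $\delta=\kappa(1+t)^{-1/4}$, where $\kappa\in(0,1)$ is small in terms of $\gamma/K_0$. By (22), $|J_\delta(t)|\ge\gamma/2$ for large $t$. The first inequality in (23) then gives $\|\rho-\rho^*\|\ge ct^{-9/8}$.

Let $\delta'=\kappa^{-1}(1+t)^{-1/4}$. For $\kappa$ small, (23) gives $|J_{\delta'}(t)|\le\gamma/4$. Write $\hat g(z)=\int_{\mathbb T}ge^{-ix}dx$. By Cauchy–Schwarz,
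$$
\frac\gamma4\le\Big|\iint\big(\hat g(z)-\hat g(z')\big)\frac{\chi(z/\delta)\chi(z'/\delta')}{\delta\delta'}\,dz\,dz'\Big|\lesssim\kappa^{-1}\Big(\iint\frac{|\hat g(z)-\hat g(z')|^2}{|z-z'|^2}\,dz\,dz'\Big)^{1/2}.
$$
The last factor is the $H^{1/2}(0,1)$ seminorm of $\hat g$. Let $\theta_{\ne}$ denote $\theta$ minus its horizontal mean. We have shown that
$$
\liminf_{t\to\infty}\|\theta_{\ne}(t)\|_{H^{9/2}}\gtrsim\kappa\gamma. \tag{24}
$$
On the other hand, $\|\theta_{\ne}\|\le\|\rho-\rho^*\|\lesssim K_0t^{-9/8}$. Interpolating $H^{9/2}$ between $L^2$ and $H^s$ gives $\|\theta(t)\|_{H^s}\ge ct^{(s-9/2)/4}$.

**Step 4: examples, and the endpoint.** Let $p\in C_c^\infty(-1,1)$ satisfy $p(z)=z^4/24$ near $0$. Set
$$
\theta_0^n=\frac{\cos x}n\sum_{j=n+1}^{2n}2^{-4j}p(2^jz).
$$
The function $2^{-4j}p(2^jz)$ has $H^\mu$ norm $O(2^{j(\mu-9/2)})$ for $0\le\mu\le5$. Using (5) for the first bound, we get
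$$
a_{9/2}\lesssim n^{-1/2},\qquad a_4\lesssim2^{-n/2},\qquad a_{23/5}\lesssim2^{n/5},\qquad\|\Delta^2\theta^n_0\|_{L^\infty}\lesssim1,\qquad J_0(0)=\pi .
$$
Thus (2) holds for large $n$, with $\gamma\ge1$. The cone (2) is therefore nonempty, and it is open by the trace theorem.

With $r=3/5$, these bounds and (19) give $K_0\lesssim1$ uniformly in $n$. So the right side of (24) is bounded below independently of $n$, while $\theta_0^n\to0$ in $H^{9/2}$. Hence $\bar\rho$ is not stable in $H^{9/2}$. ∎

## 7. Proof of Theorem 4

We use the operator norm for matrices. A $2\times2$ matrix of determinant one has the same norm as its inverse.

Let $\rho_0$ be smooth and constant on each wall, with $\partial_z\rho_0<0$ on $\overline\Omega$. Write its level sets as $\Gamma_y=\{\rho_0=y\}=\{z=h(x,y)\}$, and define
$$
m(y)=\frac{\int_0^\pi\partial_yh(x,y)\,dx}{\int_0^{2\pi}\partial_yh(x,y)\,dx}\in(0,1).
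$$
This is the fraction of the infinitesimal layer at level $y$ that lies in $\{0<x<\pi\}$.

**Lemma 12.** *For every $y$,*
$$
\pi|m'(y)|\le\sup_{t\ge0}\|\nabla\Phi_t\|_{L^\infty}\cdot\sup_x|\partial_yh(x,y)|.
$$

*Proof.* We may assume that $L=\sup_t\|\nabla\Phi_t\|_{L^\infty}$ is finite. The potential energy $\int z\rho$ is bounded and has time derivative $-\|\Delta\psi\|^2$. So $\|\Delta\psi(t_n)\|\to0$ along some sequence $t_n$. Hence $\partial_x\rho(t_n)\to0$ in distributions.

The maps $\Phi_{t_n}$ and their inverses are $L$-Lipschitz. Along a subsequence they converge uniformly to an area-preserving $L$-Lipschitz homeomorphism $\Phi$ of $\overline\Omega$ and to its inverse. The function $\rho_0\circ\Phi^{-1}$ depends only on $z$. Thus $\Phi(\Gamma_y)$ is a union of horizontal circles. It is connected and has measure zero, so it is a single circle.

Consequently, $\Phi$ maps $\Gamma_y\cap\{0\le x\le\pi\}$ homeomorphically onto a horizontal arc. Let $X$ be a real-valued lift of the first component of $\Phi$ on $[0,\pi]\times[0,1]$. The length of the arc is
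$$
\ell(y)=|X(\pi,h(\pi,y))-X(0,h(0,y))|.
$$
Therefore $|\ell(y)-\ell(y')|\le2L\sup_x|h(x,y)-h(x,y')|$.

Consider the band between $\Gamma_y$ and $\Gamma_{y'}$. Since $\Phi$ preserves area, the fraction of this band lying in $\{0<x<\pi\}$ equals the average of $\ell/2\pi$ over the heights of the image band. Letting $y'\to y$ gives $m=\ell/2\pi$, and the lemma follows. ∎

**Lemma 13.** *Let $\rho_0$ be as above and let $L>0$. There are perturbations of $\rho_0$ by functions in $C_c^\infty(\Omega)$, arbitrarily small in $H^{5/2}$, whose flows satisfy $\sup_t\|\nabla\tilde\Phi_t\|_{L^\infty}>L$.*

*Proof.* Fix an interior level $y_0$, a nonzero function $0\le\chi\in C_c^\infty(0,\pi)$, and $p\in C_c^\infty(\mathbb R)$ with $p(y)=y^2/2$ near $0$. For $B>0$, put
$$
f_n(y)=\frac Bn\sum_{j=n+1}^{2n}2^{-2j}p\big(2^j(y-y_0)\big),\qquad\tilde\rho_0=\rho_0+\chi(x)f_n(\rho_0).
$$
By (5), $\|f_n\|_{H^{5/2}(\mathbb R)}\lesssim Bn^{-1/2}$. The map $(x,z)\mapsto(x,\rho_0(x,z))$ is a smooth diffeomorphism. So, for fixed $B$, the perturbation tends to $0$ in $H^{5/2}\subset C^1$. For large $n$, it is compactly supported and $\partial_z\tilde\rho_0<0$.

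The new level sets satisfy $\tilde h(x,y+\chi(x)f_n(y))=h(x,y)$. We have $f_n(y_0)=f_n'(y_0)=0$ and $f_n''(y_0)=B$. Hence, at $y=y_0$,
$$
\partial_y\tilde h=\partial_yh,\qquad\partial_y^2\tilde h=\partial_y^2h-B\chi\,\partial_yh .
$$
It follows that
$$
\tilde m'(y_0)=m'(y_0)-B\,(1-m(y_0))\frac{\int_0^\pi\chi\,\partial_yh(x,y_0)\,dx}{\int_0^{2\pi}\partial_yh(x,y_0)\,dx}.
$$
The coefficient of $B$ is nonzero and independent of $n$. Choose $B$ large, then $n$ large, and apply Lemma 12. ∎

**Lemma 14.** *Let $1<s\le5/2$, let $\rho_0$ be smooth, and let $T,\delta>0$. Put $L=\|\nabla\Phi_T\|_{L^\infty}$. There are $f_n\in C_c^\infty(\Omega)$ with $\|f_n\|_{C^1}\to0$ and $\limsup_n\|f_n\|_{H^s}\le C_s\delta$, such that the solutions $\rho_n$ with data $\rho_0+f_n$ satisfy*
$$
\liminf_n\|\rho_n(T)-\rho(T)\|_{H^s}\ge c_s\delta L^s .
$$
*The constants $C_s,c_s>0$ depend only on $s$.*

*Proof.* Choose a unit vector $\xi$ and a small disc in $\Omega$ on which $|(\nabla\Phi_T)^{-\top}\xi|\ge L/2$. Take a smooth $\chi$ supported in this disc, with $\|\chi\|=\delta$. Set
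$$
f_n=n^{-s}\chi\cos\big(n\,\xi\cdot(x,z)\big),\qquad w_n(t)=f_n\circ\Phi_t^{-1}.
$$
The bounds on $f_n$ follow from $s>1$ and interpolation between $L^2$ and $H^3$. Also $n^s\|w_n(t)\|\to\delta/\sqrt2$, and $n^sw_n(t)\rightharpoonup0$ in $L^2$. By compactness of $L^2\subset H^{-1}$ and dominated convergence, $n^s\int_0^T\|w_n\|_{H^{-1}}\,dt\to0$.

The error $e_n=\rho_n-\rho-w_n$ satisfies
$$
\partial_te_n+u_n\cdot\nabla e_n=-(u_n-u)\cdot\nabla(\rho+w_n),\qquad e_n(0)=0 .
$$
The gradients $\nabla(\rho+w_n)$ are uniformly bounded on $[0,T]\times\Omega$. The Stokes energy estimate gives $\|u_n-u\|\lesssim\|e_n\|+\|w_n\|_{H^{-1}}$. By Gronwall's lemma, $n^s\|e_n(T)\|\to0$. Thus $d_n=\rho_n(T)-\rho(T)$ satisfies
$$
n^s\|d_n\|\to\delta/\sqrt2,\qquad n^{2s}\langle d_n,w_n(T)\rangle\to\delta^2/2 .
$$

Write $w_n(T)=n^{-s}\tilde\chi\cos(nS)$, where $\tilde\chi=\chi\circ\Phi_T^{-1}$ and $S=\xi\cdot\Phi_T^{-1}$. On the support of $\tilde\chi$ we have $|\nabla S|\ge L/2$ and
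$$
\cos(nS)=\frac{\nabla S\cdot\nabla\sin(nS)}{n|\nabla S|^2}.
$$
Integration by parts gives
$$
|\langle d_n,w_n(T)\rangle|\le n^{-s-1}\big(2L^{-1}\delta\|\nabla d_n\|+C_{\tilde\chi,S}\|d_n\|\big).
$$
Hence $\liminf_n n^{s-1}\|\nabla d_n\|\ge L\delta/4$. The interpolation inequality $\|d_n\|_{H^s}\gtrsim\|\nabla d_n\|^s\|d_n\|^{1-s}$ finishes the proof. ∎

*Proof of Theorem 4.* For $k\in\mathbb N$, let
$$
\mathcal O_k=\{\theta_0\in\mathcal O:\ \sup_t\|\theta(t)\|_{H^s}>k\}.
$$
This set is open, by (3) and the lower semicontinuity of the $H^s$ norm under $L^2$ convergence.

To show that it is dense, take $\theta_0\in\mathcal O\cap C_c^\infty(\Omega)$ and a small $\delta>0$. Choose $L$ with $c_s\delta L^s>2k$. By Lemma 13, after a perturbation of size less than $\delta$ in $Z^s$, we have $\|\nabla\Phi_T\|_{L^\infty}>L$ for some $T$. Lemma 14 gives a second datum, at distance $O(\delta)$ in $Z^s$, such that the two solutions differ by more than $2k$ in $H^s$ at time $T$. One of these two data belongs to $\mathcal O_k$.

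By Baire's theorem, $\bigcap_k\mathcal O_k$ is a dense $G_\delta$ subset of $\mathcal O$.

Finally, the $H^s$ norm is bounded on bounded time intervals. Indeed, on such an interval $\rho$ is uniformly Lipschitz, so $u$ is bounded in $H^3$. Linear transport by $u$ is then bounded on $L^2$ and on $H^3$, and hence on $H^s$. The growth therefore takes place as $t\to\infty$. ∎

*Proof of Theorem 1.* Theorem 2, with $\sigma\le s$, gives stability for $5/2<s<9/2$. Theorem 3 gives instability for $s\ge9/2$, since the cone (2) contains arbitrarily small data. Theorem 4 gives instability for $2\le s\le5/2$. ∎
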